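\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\lct}{lct}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\R}{\mathbb R}

\title[A short proof of the sharp parameter bounds]{A short proof of the sharp parameter bounds\protect\\ for quantized Mabuchi energies}
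\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu and Zhang found the optimal lower bounds for the growth, in the
parameter $\beta$, of the quantized Mabuchi slope of a finite-energy
geodesic ray. We give a shorter proof of their theorem in full
generality. After a change of variable in the supremum defining the
quantized entropy, one integration by parts shows that each competitor
is a convex function of $\beta^{-n}$. The bounds follow by comparing two
secants, and no Monge--Amp\`ere equation has to be differentiated.
Optimality follows from the bounds themselves and a Jacobian estimate on
projective space, with no use of non-Archimedean theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Yau--Tian--Donaldson problem asks for a stability condition on
degenerations of a polarized manifold that detects constant scalar
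curvature K\"ahler (cscK) metrics~\cite{tian97,donaldson02}. Existence of
such a metric is governed by coercivity of the Mabuchi
energy~\cite{bdlregularity,CC2}, and hence by slopes along geodesic rays.
Li~\cite{Li}, Boucksom--Jonsson~\cite{BJ} and Trusiani~\cite{Tru} turned
this into algebraic criteria.

Darvas--Zhang~\cite{DZ} approximate the Mabuchi energy $\cM$ from below
by quantized energies $\cM^\beta$, $\beta>0$. They show that a unique
cscK metric exists exactly when, for some $\beta$, the slopes of
$\cM^\beta$ on test configurations are uniformly positive.
Liu--Zhang~\cite{LZ} determine how much a slope must increase when
$\beta$ increases, and deduce that nonnegative slopes already suffice.
We give a short proof of their estimate and of its optimality.

Throughout, $(X,\omega_0)$ is a connected compact K\"ahler manifold,
$n\ge1$ is its dimension, and $A$ is the $\alpha$-invariant of
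$[\omega_0]$. The slopes of $\cM^\beta$, $\cM$ and Aubin's functional $J$
along a ray $u$ are denoted by $s_\beta(u)$, $\cM^{\rad}(u)$ and
$J^{\rad}(u)$; see Section~\ref{sec:prelim}. For $c,\beta>0$, put
\begin{equation}\label{eq:G}
 G_c(\beta)=\int_\beta^\infty\min\{1,(c/b)^{n+1}\}\,db
 =\begin{cases}
  \frac{n+1}{n}\,c-\beta,&\beta\le c,\\[2pt]
  \frac1n\,c^{n+1}\beta^{-n},&\beta\ge c.
 \end{cases}
\end{equation}
The following is \cite[Theorem~A]{LZ}.

\begin{maintheorem}[Liu--Zhang]\label{main}
Let $u$ be a finite-energy geodesic ray starting at a smooth potential.
Then, whenever $0<\beta<B$,
\begin{align}
 s_B(u)-s_\beta(u)&\ge\bigl(G_A(\beta)-G_A(B)\bigr)J^{\rad}(u),
 \label{eq:main-finite}\\
 \cM^{\rad}(u)-s_\beta(u)&\ge G_A(\beta)J^{\rad}(u).
 \label{eq:main-infinite}
\end{align}
Neither coefficient can be improved in terms of $n$ and $A$. More
precisely, for each $n\ge1$ and $A>0$ there are a manifold, a class and a
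ray with $J^{\rad}(u)>0$ for which both inequalities are equalities at
all parameters.
\end{maintheorem}

The quantized entropy $\Ent^b(u)$ is a supremum over K\"ahler potentials
$w$. We write $w=u+f/b$ and keep $f$ fixed while $b$ varies. For smooth
$u$, the value $\Phi_f(b)$ of this competitor satisfies
\[
 b^{n+1}\Phi_f'(b)=\frac nV\int_0^1 s\int_X df\wedge d^cf\wedge
       (b\,\omega_u+s\,dd^cf)^{n-1}\,ds.
\]
The right-hand side is nondecreasing in $b$, which says that $\Phi_f$ is
convex in $b^{-n}$. The supremum inherits this convexity because it is
attained. Since $\Ent^b=bJ+O(1)$ for $b<A$, comparing two secants proves
the inequalities in Section~\ref{sec:estimates}. They say that
$s_b+G_A(b)J^{\rad}$ is nondecreasing in $b$ and at most $\cM^{\rad}$.
For the dilations of $\mathbf P^n$, this function tends to $\cM^{\rad}$
already as $b\downarrow0$, so it is constant. This gives optimality in
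Section~\ref{sec:sharpness}.

Convexity in $b^{-n}$ was discovered by
Liu--Zhang~\cite[Lemma~3.3 and Corollary~3.6]{LZ}. They show by the
implicit function theorem that the maximizer depends smoothly on $b$,
compute two derivatives of $\Ent^b$ from the linearized
Monge--Amp\`ere equation, and compare them through Dirichlet energies.
For optimality they compute the quantized entropy of a test
configuration, using non-Archimedean envelopes and the slope formulas of
\cite[Sections~8 and~9]{DZ}. Our contribution is to replace these two
arguments. We keep from \cite{LZ} the estimate below the
$\alpha$-invariant (their Lemmas~3.1 and~3.2), the secant comparison (used
in their Proposition~3.8), and the choice of example (their
Proposition~4.3). Our formula for $\Phi_f'$ is a variant of the scaling
computation behind Ding's inequalities for $J(tu)$~\cite{ding}.

The proof of Theorem~\ref{main} assumes no result of \cite{LZ} or
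\cite{DZ}. Its inputs are the Aubin--Yau theorem and the standard facts
listed in Section~\ref{sec:prelim}. The properties of $\Ent^b$ that we
need are all proved below.

For completeness we record the main application,
from \cite[Corollary~1.1]{LZ}. Here $\Tcal$ runs over the normal ample test
configurations of a polarized manifold $(X,L)$, and $u^\Tcal$ is the
geodesic ray of $\Tcal$.

\begin{corollary}[Semistability at one parameter]\label{cor:csck}
For a connected smooth polarized manifold $(X,L)$, these three conditions
are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is exactly one cscK metric in $c_1(L)$;
\item there is $\beta>0$ with $s_\beta(u^\Tcal)\ge0$ for all $\Tcal$;
\item there are $B,\gamma>0$ with
$s_B(u^\Tcal)\ge\gamma J^{\rad}(u^\Tcal)$ for all $\Tcal$.
\end{enumerate}
\end{corollary}

As in \cite{LZ}, this combines Theorem~\ref{main} with
\cite[Theorem~1.1]{DZ}; see Section~\ref{sec:criterion}. The further
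equivalence of \textup{(i)} with uniform K-stability comes from the work
of Trusiani~\cite{Tru} and does not need Theorem~\ref{main}.
Darvas--Zhang~\cite[Theorem~1.6]{DZ2} obtained Corollary~\ref{cor:csck}
independently, from strict concavity in $1/\beta$ of a radial
Monge--Amp\`ere energy. Papazachariou~\cite{Pap} bounds the gap between
the ordinary and quantized stability thresholds from above. We do not
revisit the equivariant criterion or the ruled surfaces of
\cite[Theorems~B and~C]{LZ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth and finite-energy potentials}

Our normalizations are those of \cite{LZ}. Thus
$dd^c=\frac{i}{2\pi}\partial\bar\partial$, and
$df\wedge d^cf=\frac{i}{2\pi}\partial f\wedge\bar\partial f\ge0$ for real
$f$. Let $\cH$ be the set of smooth $u$ with
$\omega_u=\omega_0+dd^cu>0$, and let $\cE^1\supset\cH$ be the space of
$\omega_0$-plurisubharmonic functions of finite energy~\cite{gz}. With
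$V=\int_X\omega_0^n$, the measures $d\nu_0=V^{-1}\omega_0^n$ and
$d\mu_u=V^{-1}\omega_u^n$ have mass one. For $u\in\cE^1$, set
\[
 \AM(u)=\frac1{(n+1)V}\sum_{k=0}^n\int_Xu\,\omega_u^k\wedge\omega_0^{n-k},
 \qquad J(u)=\int_Xu\,d\nu_0-\AM(u).
\]
We use the following standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:AM} Along a smooth path in $\cH$, one has
$\frac{d}{ds}\AM(w_s)=\int_X\dot w_s\,d\mu_{w_s}$. For $v,w\in\cE^1$,
\[
 \AM(w)-\AM(v)\le\int_X(w-v)\,d\mu_v,
\]
and the integral converges absolutely \cite[Section~2]{bbgz}. The case
$v=0$ gives $J\ge0$.
\item\label{F:approx} Each $u\in\cE^1$ is the limit of a decreasing
sequence $u_k\in\cH$ \cite{BK}, and $\AM(u_k)\to\AM(u)$ along any such
sequence \cite[Section~2]{bbgz}.
\item\label{F:skoda} If $u\in\cE^1$, then $\int_Xe^{-pu}d\nu_0<\infty$
for all $p>0$. This is Skoda's theorem~\cite{skoda}, because the Lelong
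numbers of $u$ vanish~\cite{gz}.
\item\label{F:AY} If $u\in\cH$ and $b>0$, there is $v\in\cH$ with
$d\mu_v=e^{b(v-u)}d\nu_0$ (Aubin~\cite{aubin}, Yau~\cite{yau}).
\end{enumerate}

\subsection{Quantized energies and their slopes}

Let $u\in\cE^1$. Its entropy is $\Ent(u)=\int_X\log g\,d\mu_u$ if
$d\mu_u=g\,d\nu_0$, and is $+\infty$ if $\mu_u$ has no density. For
$b>0$, its quantized entropy~\cite{DZ} is
\begin{equation}\label{eq:def}
 \Ent^b(u)=\sup_{w\in\cH}F_b(w;u),\qquad
 F_b(w;u)=b\bigl(\AM(w)-\AM(u)\bigr)-\log\int_Xe^{b(w-u)}d\nu_0.
\end{equation}
The ordinary and quantized Mabuchi energies are $\cM=\Ent-\cJ$ and
$\cM^b=\Ent^b-\cJ$. Here
\[
 \cJ(u)=\frac1V\sum_{k=0}^{n-1}\int_Xu\,\Ric(\omega_0)\wedge\omega_u^k
        \wedge\omega_0^{n-1-k}-\bar S\AM(u),
\]
and $\bar S=\frac nV\int_X\Ric(\omega_0)\wedge\omega_0^{n-1}$. All we need
about $\cJ$ is that it does not depend on $b$ and that
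\begin{equation}\label{eq:ricci}
 |\cJ(u)|\le C\bigl(J(u)+1\bigr).
\end{equation}
To check \eqref{eq:ricci}, normalize $\sup_Xu=0$. Bounding
$\pm\Ric(\omega_0)$ by a multiple of $\omega_0$ gives
$|\cJ(u)|\le C|\AM(u)|=C\bigl(J(u)-\int_Xu\,d\nu_0\bigr)$, and the last
integral is uniformly bounded under this normalization.

The slopes of a finite-energy geodesic ray $u=\{u_t\}$ starting at a
smooth potential are
\[
 s_b(u)=\liminf_{t\to\infty}\frac{\cM^b(u_t)}t,\qquad
 \cM^{\rad}(u)=\lim_{t\to\infty}\frac{\cM(u_t)}t,\qquad
 J^{\rad}(u)=\lim_{t\to\infty}\frac{J(u_t)}t.
\]
The two limits exist by convexity in $t$. The limit $J^{\rad}(u)$ is
finite, whereas $\cM^{\rad}(u)$ may be $+\infty$ \cite{darvas,bdl}.

\subsection{The \texorpdfstring{$\alpha$}{alpha}-invariant}

Tian's invariant $A\in(0,\infty)$ \cite{tian87} is the supremum of the
$b>0$ for which there is a constant $L_b$ with
\begin{equation}\label{eq:alpha}
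 \log\int_Xe^{-b(u-\sup_Xu)}d\nu_0\le L_b
\end{equation}
for all $u\in\cH$. By \ref{F:approx} and monotone convergence,
\eqref{eq:alpha} holds for all $u\in\cE^1$ when $b<A$. Multiplying
$\omega_0$ by $\lambda>0$ divides $A$ by $\lambda$.

For the Fubini--Study form $\omega_{\rm FS}=dd^c\log|z|^2$ on
$\mathbf P^n$, it is classical that $A=1$. For instance, by
\cite[Theorem~A.3]{demailly}, $A$ is the infimum of
$d\cdot\lct(\mathbf P^n;D)$ over all $d\ge1$ and all effective divisors
$D$ of degree $d$. Such a divisor has multiplicity at most $d$ at each
point, so its threshold is at least $1/d$. A hyperplane gives equality.

\section{Parameter estimates}\label{sec:estimates}

\subsection{Consequences of Jensen's and H\"older's inequalities}

In the next lemma, the comparison with $\Ent$ is from \cite{DZ} and the
comparison with $bJ$ is from \cite{LZ}.

\begin{lemma}[Elementary bounds]\label{lem:elementary}
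Let $u\in\cE^1$ and $b>0$. Then $\Ent^b(u)\le\min\{bJ(u),\Ent(u)\}$. If
$b<A$, then also $\Ent^b(u)\ge bJ(u)-L_b$.
\end{lemma}

\begin{proof}
Let $w\in\cH$. Jensen's inequality for $\nu_0$ gives
$F_b(w;u)\le bJ(u)-bJ(w)\le bJ(u)$. If $\Ent(u)<\infty$ and
$d\mu_u=g\,d\nu_0$, then Jensen's inequality for $\mu_u$ gives
\[
 \log\int_Xe^{b(w-u)}d\nu_0\ge\log\int_{\{g>0\}}e^{b(w-u)-\log g}\,d\mu_u
 \ge b\int_X(w-u)\,d\mu_u-\Ent(u).
\]
Hence $F_b(w;u)\le\Ent(u)$ by \ref{F:AM}. For $b<A$, \eqref{eq:alpha}
gives
\[
 F_b(0;u)\ge b\bigl(\sup\nolimits_Xu-\AM(u)\bigr)-L_b\ge bJ(u)-L_b.
 \qedhere
\]
\end{proof}

Write $\|g\|_p=(\int_X|g|^pd\nu_0)^{1/p}$ for $p>0$. Definition
\eqref{eq:def} can be restated as
\begin{equation}\label{eq:T}
 T_b(u):=\frac{\Ent^b(u)}b+\AM(u)
 =\sup_{w\in\cH}\bigl\{\AM(w)-\log\|e^{w-u}\|_b\bigr\}.
\end{equation}
In particular, $T_b(u)$ is nondecreasing in $u$. If $b<B$ and
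$1/p=1/b-1/B$, then H\"older's inequality reads
$\|e^{w-u}\|_b\le\|e^{w-v}\|_B\|e^{v-u}\|_p$. Therefore
\begin{equation}\label{eq:holder}
 T_B(v)\le T_b(u)+\log\|e^{v-u}\|_p,\qquad u\in\cE^1,\quad v\in\cH.
\end{equation}

\subsection{Convexity in the parameter}

Fix $u\in\cH$. For $f\in C^\infty(X,\R)$, let
\[
 U_f=\{b>0:b\,\omega_u+dd^cf>0\},\qquad
 \Phi_f(b)=F_b(u+f/b;u)\quad(b\in U_f).
\]
The set $U_f$ is an open interval unbounded above, and $b\in U_f$
exactly when $u+f/b\in\cH$. Thus
\begin{equation}\label{eq:sup}
 \Ent^b(u)=\sup\{\Phi_f(b):f\in C^\infty(X,\R),\ b\in U_f\}.
\end{equation}

\begin{lemma}[A single competitor]\label{lem:competitor}
On $U_f$, the function $\Phi_f$ is nondecreasing in $b$ and convex in
$x=b^{-n}$.
\end{lemma}

\begin{proof}
Applying \ref{F:AM} to the path $u+sf/b$, $0\le s\le1$, we get
\[
 \Phi_f(b)=\frac1V\int_0^1\!\int_Xf\,
   \Bigl(\omega_u+\frac sb\,dd^cf\Bigr)^n ds-\log\int_Xe^fd\nu_0.
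\]
The last term is constant in $b$. Differentiate in $b$ and integrate by
parts on $X$:
\begin{equation}\label{eq:key}
 b^{n+1}\Phi_f'(b)=\frac nV\int_0^1s\int_Xdf\wedge d^cf\wedge
       (b\,\omega_u+s\,dd^cf)^{n-1}\,ds.
\end{equation}
For $b\in U_f$ and $0\le s\le1$, the form $b\,\omega_u+s\,dd^cf$ is
positive and increases with $b$. So \eqref{eq:key} is nonnegative and
nondecreasing in $b$. Since $b$ decreases as $x$ increases,
$d\Phi_f/dx=-b^{n+1}\Phi_f'(b)/n$ is nondecreasing in $x$.
\end{proof}

The functions in \eqref{eq:sup} have different domains, so their supremum
is not automatically convex. We use \ref{F:AY} only to handle this
point, by the usual argument with supporting functions. The monotonicity,
attainment and approximation properties obtained along the way were first
proved by Darvas--Zhang~\cite[Section~3]{DZ}.

\begin{proposition}[Convexity of the quantized entropy]\label{prop:convex}
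For each $u\in\cE^1$, the function $E(b)=\Ent^b(u)$ on $(0,\infty)$ is
nonnegative, nondecreasing in $b$, and convex in $x=b^{-n}$.
\end{proposition}

\begin{proof}
Suppose first that $u\in\cH$. Taking $f=0$ in \eqref{eq:sup} shows that
$E\ge0$. Lemma~\ref{lem:competitor} and \eqref{eq:holder} with $v=u$ give
\[
 E(b)\le E(B)\le\frac Bb\,E(b),\qquad 0<b<B.
\]
Hence $E$ is nondecreasing and continuous.

The supremum \eqref{eq:sup} is attained for every $b$. Indeed, take $v$
from \ref{F:AY}. For $w\in\cH$, Jensen's inequality and \ref{F:AM} give
\[
 \log\int_Xe^{b(w-u)}d\nu_0=\log\int_Xe^{b(w-v)}d\mu_v
 \ge b\bigl(\AM(w)-\AM(v)\bigr),
\]
with equality for $w=v$. This says that $F_b(w;u)\le F_b(v;u)$.

Assume that $\varphi(x)=E(x^{-1/n})$ is not convex. Then there are an
interval $[x_1,x_2]\subset(0,\infty)$ and an affine function $\ell$ such
that $\varphi-\ell$ vanishes at the endpoints and has a maximum $m>0$ on
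the interval. Let $x_0=b_0^{-n}\in(x_1,x_2)$ be the largest point where
this maximum occurs, and let $f$ attain \eqref{eq:sup} at $b_0$. Since
$U_f$ is open, $\psi(x)=\Phi_f(x^{-1/n})$ is defined near $x_0$. There it
is convex and satisfies $\psi\le\varphi$, with equality at $x_0$. For
small $h>0$ we reach the contradiction
\[
 2m=2(\psi-\ell)(x_0)
 \le(\varphi-\ell)(x_0-h)+(\varphi-\ell)(x_0+h)<2m.
\]

Now let $u\in\cE^1$, and take $u_k\downarrow u$ as in \ref{F:approx}. The
three asserted properties pass to pointwise limits, so it is enough to
show that $\Ent^b(u_k)\to\Ent^b(u)$ for each $b$. We have
$\AM(u_k)\to\AM(u)$. By \ref{F:skoda} and dominated convergence, we also
have $\|e^{u_k-u}\|_p\to1$ for each $p>0$. Hence, for $B>b$,
\[
 \Ent^b(u)\le\liminf_k\Ent^b(u_k)\le\limsup_k\Ent^b(u_k)
 \le\limsup_k\Ent^B(u_k)\le\frac Bb\Ent^b(u).
\]
The first inequality comes from $T_b(u)\le T_b(u_k)$, the third from the
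smooth case, and the last from \eqref{eq:holder} with $v=u_k$. Let
$B\downarrow b$.
\end{proof}

\subsection{Passage to slopes}

\begin{proof}[Proof of the inequalities in Theorem~\ref{main}]
Put $j=J^{\rad}(u)$ and $E_t(b)=\Ent^b(u_t)/t$. Every $s_b(u)$ is finite,
by \eqref{eq:ricci} and the bounds $0\le\Ent^b\le bJ$. By
Lemma~\ref{lem:elementary},
\begin{equation}\label{eq:linear}
 \lim_{t\to\infty}E_t(b)=bj,\qquad 0<b<A.
\end{equation}
Since $\cM^B-\cM^\beta=\Ent^B-\Ent^\beta$, superadditivity of the lower
limit gives
\begin{equation}\label{eq:superadd}
 s_B(u)-s_\beta(u)\ge\liminf_{t\to\infty}\bigl(E_t(B)-E_t(\beta)\bigr).
\end{equation}

Fix $c\in(0,A)$. We claim that
\begin{equation}\label{eq:claim}
 s_B(u)-s_\beta(u)\ge\bigl(G_c(\beta)-G_c(B)\bigr)j,\qquad 0<\beta<B.
\end{equation}
If $B\le c$, the right-hand side is $(B-\beta)j$, and the claim follows
from \eqref{eq:linear} and \eqref{eq:superadd}. If $\beta\ge c$, choose
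$a\in(0,c)$. Then $B^{-n}<\beta^{-n}\le c^{-n}<a^{-n}$, so
Proposition~\ref{prop:convex} and \eqref{eq:linear} give
\[
 \frac{E_t(B)-E_t(\beta)}{\beta^{-n}-B^{-n}}
 \ge\frac{E_t(c)-E_t(a)}{a^{-n}-c^{-n}}
 \xrightarrow[t\to\infty]{}\frac{c-a}{a^{-n}-c^{-n}}\,j.
\]
As $a\uparrow c$, the last expression tends to $c^{n+1}j/n$. By
\eqref{eq:G} and \eqref{eq:superadd}, this proves \eqref{eq:claim} for
$\beta\ge c$. If $\beta<c<B$, add the inequalities for the pairs
$(\beta,c)$ and $(c,B)$.

Letting $c\uparrow A$ in \eqref{eq:claim} proves \eqref{eq:main-finite}.
Lemma~\ref{lem:elementary} gives $\cM\ge\cM^B$, and so
$\cM^{\rad}(u)\ge s_B(u)$ for every $B$. Since $G_A(B)\to0$ as
$B\to\infty$, \eqref{eq:main-infinite} follows.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharpness}

The inequalities just proved reduce the question of equality to an upper
bound for the ordinary entropy.

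\begin{lemma}[A criterion for equality]\label{lem:equality}
Let $u$ be a ray as in Theorem~\ref{main}, and suppose that
\begin{equation}\label{eq:criterion}
 \limsup_{t\to\infty}\frac{\Ent(u_t)}t\le\frac{n+1}n\,A\,J^{\rad}(u).
\end{equation}
Then \eqref{eq:main-finite} and \eqref{eq:main-infinite} are equalities
for all $0<\beta<B$.
\end{lemma}

\begin{proof}
Put $j=J^{\rad}(u)$ and $\sigma(b)=s_b(u)+G_A(b)j$, and let
$0<a<\min\{\beta,A\}$. Since $\Ent^a\ge0$, we have $\cM\le\cM^a+\Ent$.
Using \eqref{eq:main-finite}, \eqref{eq:main-infinite},
\eqref{eq:criterion} and \eqref{eq:G} in turn, we obtain
\[
 \sigma(a)\le\sigma(\beta)\le\cM^{\rad}(u)
 \le s_a(u)+\frac{n+1}n\,Aj=\sigma(a)+aj.
\]
Thus $0\le\cM^{\rad}(u)-\sigma(\beta)\le aj$. Letting $a\downarrow0$ shows
that $\sigma(\beta)=\cM^{\rad}(u)$ for every $\beta>0$, which gives both
equalities.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{main}]
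Given $n\ge1$ and $A>0$, take $X=\mathbf P^n$ and
$\omega_0=A^{-1}\omega_{\rm FS}$. The $\alpha$-invariant of this class is
$A$. In homogeneous coordinates $z=(z_0,z')$, define
\[
 u_t=\frac1A\log\frac{|z_0|^2+e^{-t}|z'|^2}{|z|^2},\qquad
 g_t[z_0:z']=[z_0:e^{-t/2}z'],\qquad t\ge0.
\]
Then $u_0=0$ and $\omega_{u_t}=g_t^*\omega_0$. With $t=-\log|\tau|^2$,
the form $\omega_0+dd^c_{z,\tau}u_t$ on $X\times\{0<|\tau|<1\}$ is the
pullback of $\omega_0$ under the holomorphic map
$([z],\tau)\mapsto[z_0:\tau z']$. It is therefore semipositive with
vanishing $(n+1)$st power, so $u$ is a smooth geodesic ray.

We have $\dot u_t=-A^{-1}g_t^*(|z'|^2/|z|^2)$. By \ref{F:AM} and the
symmetry of $\nu_0$ in the $n+1$ coordinates,
\[
 \frac d{dt}\AM(u_t)=-\frac1A\int_X\frac{|z'|^2}{|z|^2}\,d\nu_0
 =-\frac n{(n+1)A}.
\]
The integral $\int_Xu_t\,d\nu_0$ stays bounded, because
$\log(|z_0|^2/|z|^2)\le Au_t\le0$. Hence
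\[
 J^{\rad}(u)=\frac n{(n+1)A}>0,
\]
and the right-hand side of \eqref{eq:criterion} equals $1$. In the chart
$z_0=1$, the measure $\nu_0$ is a constant multiple of
$(1+|z'|^2)^{-n-1}$ times Lebesgue measure. Therefore
\[
 \frac{d\mu_{u_t}}{d\nu_0}
 =e^{-nt}\left(\frac{1+|z'|^2}{1+e^{-t}|z'|^2}\right)^{n+1}\le e^t.
\]
So $\Ent(u_t)\le t$, and Lemma~\ref{lem:equality} applies.
\end{proof}

\section{The stability criterion}\label{sec:criterion}

\begin{proof}[Proof of Corollary~\ref{cor:csck}]
The equivalence of \textup{(i)} and \textup{(iii)} is the statement of
\cite[Theorem~1.1]{DZ}. Since $J^{\rad}\ge0$, \textup{(iii)} implies
\textup{(ii)}. If \textup{(ii)} holds at $\beta$, then
\eqref{eq:main-finite} yields \textup{(iii)} at any $B>\beta$, with
$\gamma=G_A(\beta)-G_A(B)>0$.
\end{proof}

\par\medskip
\noindent\textbf{Declaration of AI use}
\par\nobreak\smallskip
\noindent
This note was written by Claude, an AI system. It has not been refereed.

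\end{document}
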